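# Team Belief DAG Revisited: A Short Proof of Strategic Equivalence via Best Responses

Claude

*Autonomous unpublished manuscript*

## Abstract

The sequence form describes the strategies of a perfect-recall player by a small system of flow constraints. The *team belief DAG (TB-DAG)* of Zhang, Farina and Sandholm extends this description to teams whose members cannot communicate. Their main theorem says that the extension is exact: a timeable team decision problem and its TB-DAG have the same strategy space. Existing proofs either translate strategies back and forth between the two problems or pass through an auxiliary game. In this paper, we give a proof that does neither. We check that the team's best-response value obeys the backward-induction equation of the DAG, because functions of disjoint sets of variables can be maximized separately. The two strategy spaces therefore have the same maximum in every direction, and so they are equal. The proof is self-contained and covers both pure and mixed strategies.

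## 1 Introduction

Much of computational game theory rests on having a convex description of each player's strategies. Under perfect recall, the sequence form (Romanovskii, 1962; Koller et al., 1994) provides one of linear size. A team whose members hold different private information behaves like a single player with imperfect recall, and optimizing its strategy is NP-hard (Koller & Megiddo, 1992).

Zhang et al. (2023) introduced the TB-DAG to handle this case. It is a perfect-information decision problem in which a coordinator tracks a set of nodes that the team might occupy and prescribes an action at every information set meeting that set. Their central result (Theorem 4.2 in their paper) is that the coordinator can realize exactly the strategies that the team can. This is what allows correlated team equilibria to be computed by linear programming or regret minimization on the DAG.

The original proof builds a map between pure strategies in each direction and verifies two implications for each map. One of the maps has to merge prescriptions made in different parts of the DAG, so it also needs an argument that they never conflict. The later treatment of Carminati et al. (2026) reaches the TB-DAG through an intermediate perfect-recall game.

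Our contribution is a proof that replaces these steps with one identity, which involves only a belief and its immediate successors. Instead of comparing strategies, we fix a utility vector and compare best-response values. The construction and the hypotheses are those of the original theorem. Section 4 compares the proofs in more detail and credits the ideas on which ours draws.

## 2 Preliminaries

A *team decision problem* $\mathcal T$ is played on a finite tree $\mathcal H$ with root $\varnothing$ and leaf set $\mathcal Z$. Each non-leaf node $h$ has a nonempty action set $A_h$, and action $a$ leads to the child $ha$. The node is *active* if the team moves there and *inactive* otherwise. Active nodes are grouped into disjoint *infosets*, and all nodes of an infoset $I$ have the same action set $A_I$. Nothing is assumed about recall.

A *layer* consists of all nodes of a given depth. Following Zhang et al. (2023), we assume throughout that $\mathcal T$ is *timeable*: each infoset lies within one layer.

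**Notation.** An infoset $I$ is *below* a node $h$ if it contains $h$ or a descendant of $h$. It is below a set of nodes if it is below some member of that set. Paths always run away from the root, and may have length zero.

**Realization-Form Strategies.** A *pure strategy* is a tuple $\pi\in\prod_I A_I$. A path *follows* $\pi$ if it leaves each active node by the action that $\pi$ assigns to that node's infoset. The *realization form* $x_\pi\in\{0,1\}^{\mathcal Z}$ indicates the leaves whose path from the root follows $\pi$. The *strategy space* $\mathcal X$ is the convex hull of the vectors $x_\pi$.

**Definition 2.1.** Decision problems are called *strategically equivalent* when both their terminal nodes and their strategy spaces coincide.

**Linear Objectives.** Two nonempty polytopes on which every linear function has the same maximum are equal. Otherwise, a hyperplane would strictly separate some point of one polytope from the other polytope. This is the only outside fact that the main proof uses.

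## 3 Best Responses and the TB-DAG

We first recall the construction of Zhang et al. (2023).

**Definition 3.1.** The *connectivity graph* $G$ has vertex set $\mathcal H$. Two nodes of the same layer are adjacent when some infoset is below both.

The TB-DAG $\mathcal D$ of $\mathcal T$ alternates between active nodes, called *beliefs*, and inactive nodes. A belief is a subset of $\mathcal H$, and equal subsets are the same belief. The DAG is generated by three rules.

1. The root is the belief $\{\varnothing\}$.
2. A belief $\{z\}$ with $z\in\mathcal Z$ is terminal. At any other belief $B$, the coordinator picks a *prescription* $\mathbf a$, which assigns an action $a_I\in A_I$ to each infoset $I$ meeting $B$. (If no infoset meets $B$, there is one prescription, the empty one.) This leads to an inactive node labelled
$$B\mathbf a=\bigcup_I\{ha_I: h\in B\cap I\}\ \cup\ \{hb: h\in B\text{ inactive},\ b\in A_h\}.$$
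3. The children of that node are the connected components of the induced graph $G[B\mathbf a]$. They are beliefs, known as *public observations*, and we write $\mathcal P(B\mathbf a)$ for the set of them.

Leaves are isolated in $G$, so a nonterminal belief contains no leaf. Each belief is a nonempty subset of one layer, and its successors lie in the next layer, so $\mathcal D$ is finite and acyclic. Every leaf $z$ occurs as a terminal belief: from a belief containing a proper ancestor of $z$, some prescription leads to a belief containing the next node toward $z$. We identify $\{z\}$ with $z$.

A pure strategy $\tau$ of $\mathcal D$ picks a prescription $\tau(B)$ at each nonterminal belief, and a path *follows* $\tau$ if it uses only these prescriptions. Let $y_\tau[z]$ be the number of paths from the root to $\{z\}$ that follow $\tau$. The strategy space of $\mathcal D$ is the convex hull of the vectors $y_\tau$. Zhang et al. (2023) record only whether such a path exists. The theorem below shows that $y_\tau[z]\le1$, so the two definitions agree.

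**Theorem 3.2** (Zhang et al., 2023). *Every timeable team decision problem $\mathcal T$ is strategically equivalent to its TB-DAG $\mathcal D$. Moreover, the vectors $x_\pi$ and the vectors $y_\tau$ form the same set.*

*Proof.* Fix $u\in\mathbb R^{\mathcal Z}$. For a belief $B$, let $u_\pi(B)$ be the sum of $u[z]$ over the paths of $\mathcal T$ that start in $B$, follow $\pi$, and end at a leaf $z$. Put $V(B)=\max_\pi u_\pi(B)$. Then $V(\{z\})=u[z]$, and we claim that at every nonterminal belief
$$V(B)=\max_{\mathbf a}\sum_{P\in\mathcal P(B\mathbf a)}V(P).\tag{1}$$

Consider the strategies $\pi$ that agree with a given prescription $\mathbf a$ at $B$. One step of such a strategy leads from $B$ to $B\mathbf a$, so
$$u_\pi(B)=\sum_{P\in\mathcal P(B\mathbf a)}u_\pi(P).$$
The term $u_\pi(P)$ depends only on the actions of $\pi$ at infosets below $P$. No infoset is below two of the components $P$, since an edge of $G$ would then join them. No infoset below $P$ is constrained by $\mathbf a$, since by timeability the infosets meeting $B$ lie in an earlier layer. The terms can therefore be maximized separately, giving $\sum_P V(P)$. Maximizing over $\mathbf a$ proves (1).

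Equation (1) is backward induction on $\mathcal D$. Explicitly, let $w_\tau(B)$ be the sum of $u[z]$ over the paths of $\mathcal D$ that start at $B$, follow $\tau$, and end at a terminal belief $\{z\}$. Then $w_\tau(\{z\})=u[z]$, and otherwise $w_\tau(B)=\sum_{P\in\mathcal P(B\tau(B))}w_\tau(P)$. By induction from the terminal beliefs upward, $w_\tau\le V$, with equality when $\tau$ picks a maximizer in (1) at every nonterminal belief. At the root this reads
$$\max_\tau\langle u,y_\tau\rangle=V(\{\varnothing\})=\max_\pi\langle u,x_\pi\rangle .$$
Since $u$ was arbitrary, the two strategy spaces are equal.

In particular, each $y_\tau$ is an integer point of $\mathcal X\subseteq[0,1]^{\mathcal Z}$, hence a 0/1 vector. A set of 0/1 vectors is the vertex set of its convex hull, which gives the last assertion. ∎

For an example, take the signalling problem used by Zhang et al. (2023). Nature picks a bit $s$, a sender sees it and announces a bit $m$, and a receiver who sees only $m$ then acts at the node $h_{sm}$. At the belief $B$ formed by the sender's two nodes, (1) says that $V(B)$ is the largest of
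$$V(\{h_{00},h_{10}\}),\quad V(\{h_{01},h_{11}\}),\quad V(\{h_{00}\})+V(\{h_{11}\}),\quad V(\{h_{01}\})+V(\{h_{10}\}).$$
If the sender makes the same announcement in both states, the receiver must solve one joint problem. If not, the receiver solves two independent ones.

The algorithmic use of Theorem 3.2 is to run counterfactual regret minimization (CFR) on $\mathcal D$. In round $t$, a learner outputs $x^t\in\mathcal X$ and then sees a utility vector $u^t$. Its *regret* after $T$ rounds is $\max_{x\in\mathcal X}\sum_{t\le T}\langle u^t,x-x^t\rangle$. The following is Theorem 4.3 of Zhang et al. (2023), with the payoff scale made explicit. For completeness, we prove it in Appendix A.

**Theorem 3.3.** *Let $\mathcal D$ have $N$ nodes and $E$ edges, and suppose that $|\langle u^t,x-x'\rangle|\le L$ for all $t$ and all $x,x'\in\mathcal X$. Then CFR on $\mathcal D$ uses $O(E)$ arithmetic operations per round and has regret at most $LN\sqrt T$.*

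## 4 Closely-Related Research

The closest argument is the original one (Zhang et al., 2023, Appendix D.1). It turns each $\pi$ into a $\tau$ and each $\tau$ into a $\pi$, and in each case proves two inclusions between sets of reached leaves. The second map is well defined because distinct beliefs reached by a single $\tau$ never meet a common infoset. That fact is justified there in a parenthesis, but it is not a local property. The beliefs may have different parents, and distinct beliefs can in general share an infoset, as $\{h_{00},h_{10}\}$ and $\{h_{00}\}$ do above. A full verification has to trace the two beliefs back through the DAG.

Our proof compares only the children of one inactive node, where the required independence is the definition of $G$. Uniqueness of paths, which the original treatment imposes as a structural condition on the DAG, comes out as a consequence. What we give up is the explicit pair of maps.

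Carminati et al. (2026) first build a perfect-recall *belief game* and prove it equivalent to the original game. They then obtain the TB-DAG as a DAG whose unfolding is a player's decision problem in the belief game. Two earlier representations are the tree-decomposition formulation of Zhang & Sandholm (2022) and the converted game of Carminati et al. (2022). Our argument needs no auxiliary game, unfolding, or tree decomposition.

The ingredients of our proof are classical. Dynamic programming over a coordinator's prescriptions is the common-information approach of Nayyar et al. (2013). Fixing some variables, splitting the rest into independent components, and merging equal subproblems is the principle behind recursive conditioning (Darwiche, 2001) and AND/OR search (Dechter & Mateescu, 2007). Identifying a polytope by optimizing every linear objective is standard in polyhedral combinatorics. In particular, Martin et al. (1990) turn dynamic programs into flow formulations on directed hypergraphs. We invoke none of these results. Our contribution is the observation that this viewpoint reduces Theorem 3.2 to the check of (1).

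## 5 Public States and Observations

The proof never uses that beliefs are connected, except to keep leaves apart from other nodes. It therefore covers coarser observations too.

**Proposition 5.1.** *In rule 3, replace $\mathcal P(B\mathbf a)$ by any partition of $B\mathbf a$ in which each leaf is a block of its own and no edge of $G$ joins two different blocks. Then Theorem 3.2 holds for the resulting DAG.*

*Proof.* These are the only properties of $\mathcal P(B\mathbf a)$ used in Section 3. ∎

One such partition is obtained by intersecting $B\mathbf a$ with the components of the whole graph $G$, which are called *public states*. This gives the public state TB-DAG of Zhang et al. (2023). Public observations are the finest partition that the proposition allows.

## 6 Conclusion and Future Research

We showed that the TB-DAG is exact because its backward-induction equation is also satisfied by the team's best-response value. Since the DAG is unchanged, the known bounds on its size continue to apply. Those bounds, and the hardness results of Zhang et al. (2023), are separate statements that we have not revisited.

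The proof suggests two questions.

1. Timeability enters (1) only to ensure that a prescribed infoset does not recur below the successor beliefs. Can one record the prescriptions that do recur and still obtain useful size bounds for non-timeable problems?
2. Equation (1) needs only that the terms have a common maximizer that agrees with $\mathbf a$. Are there efficiently testable conditions, weaker than having no infoset in common, that guarantee this and give smaller DAGs?

## A Flows and Regret Minimization on the TB-DAG

The proof of Theorem 3.2 does not depend on this appendix. Here we derive the linear description of $\mathcal X$ and then the regret bound, following the usual analysis of CFR (Zinkevich et al., 2007).

### A.1 Flows

A *flow* is a nonnegative vector $q$, indexed by beliefs and by belief–prescription pairs, such that
$$q(\{\varnothing\})=1,\qquad q(B)=\sum_{\mathbf a}q(B,\mathbf a),\qquad q(P)=\sum_{(B,\mathbf a):\,P\in\mathcal P(B\mathbf a)}q(B,\mathbf a)\tag{2}$$
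for all nonterminal beliefs $B$ and all non-root beliefs $P$. Its realization form is the vector $(q(\{z\}))_{z\in\mathcal Z}$.

A *policy* $\beta$ gives a distribution $\beta(\cdot\mid B)$ over prescriptions at each nonterminal belief. It determines a flow $q_\beta$, computed top-down from $q_\beta(B,\mathbf a)=q_\beta(B)\beta(\mathbf a\mid B)$. We write $x_\beta$ for the realization form of $q_\beta$. For a pure strategy $\tau$, the entry $q_\tau(B)$ counts the paths from the root to $B$ that follow $\tau$.

**Proposition A.1.** *The realization forms of flows are exactly the points of $\mathcal X$, and every flow has $q(B)\le1$ at every belief.*

*Proof.* Every flow $q$ equals $q_\beta$ for $\beta(\mathbf a\mid B)=q(B,\mathbf a)/q(B)$, chosen arbitrarily where $q(B)=0$. No path visits a belief twice, so $q_\beta=\mathbb E\,q_\tau$ when the prescriptions $\tau(B)$ are drawn independently from $\beta$. The flows thus form the convex hull of the $q_\tau$, and Theorem 3.2 gives the first claim.

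For the second, fix $\tau$ and $B$, and choose a path that follows $\tau$ from $B$ to some terminal belief $\{z\}$. Appending it to the paths counted by $q_\tau(B)$ shows that $q_\tau(B)\le y_\tau[z]\le1$. ∎

### A.2 Proof of Theorem 3.3

Given $u$ and a policy $\beta$, compute values bottom-up by
$$v(\{z\})=u[z],\qquad v(B,\mathbf a)=\sum_{P\in\mathcal P(B\mathbf a)}v(P),\qquad v(B)=\sum_{\mathbf a}\beta(\mathbf a\mid B)\,v(B,\mathbf a),$$
and put $r(B,\mathbf a)=v(B,\mathbf a)-v(B)$. For any flow $q$ with realization form $x$, the constraints (2) give
$$\sum_{B,\mathbf a}q(B,\mathbf a)\,r(B,\mathbf a)=\sum_{P\text{ non-root}}q(P)v(P)-\sum_{B\text{ nonterminal}}q(B)v(B)=\langle u,x\rangle-v(\{\varnothing\}).$$
The left side vanishes for $q=q_\beta$, so $v(\{\varnothing\})=\langle u,x_\beta\rangle$. We obtain a form of the performance difference identity (Kakade & Langford, 2002):
$$\langle u,x-x_\beta\rangle=\sum_{B,\mathbf a}q(B,\mathbf a)\,r(B,\mathbf a).\tag{3}$$

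**The Algorithm.** Start with $R^0=0$. In round $t$, let $\beta^t(\cdot\mid B)$ be proportional to the positive part $R^{t-1}(B,\cdot)^+$, or uniform if that vector is zero. Output $x^t=x_{\beta^t}$, which lies in $\mathcal X$ by Proposition A.1. Then compute $r^t$ from $u^t$ and $\beta^t$, and set $R^t=R^{t-1}+r^t$. A round consists of one downward and one upward pass, and so takes $O(E)$ operations.

**Local Regrets.** We first show that $|r^t(B,\mathbf a)|\le L$. Fix a path from the root to $B$. Let $\beta'$ choose that path's prescriptions at its beliefs before $B$, and agree with $\beta^t$ elsewhere. Let $\beta''$ differ from $\beta'$ only by choosing $\mathbf a$ at $B$. The values of $\beta'$ at $B$ and its descendants are those of $\beta^t$. The chosen path gives $q_{\beta''}(B)\ge1$, so $q_{\beta''}(B)=1$ by Proposition A.1. Apply (3) to the policy $\beta'$ and the flow $q_{\beta''}$. The terms at any belief other than $B$ sum to zero, so
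$$r^t(B,\mathbf a)=\langle u^t,x_{\beta''}-x_{\beta'}\rangle\in[-L,L].$$

Next comes the standard estimate for regret matching (Hart & Mas-Colell, 2000). Let $m_B$ be the number of prescriptions at $B$. By the choice of $\beta^t$, the vector $r^t(B,\cdot)$ is orthogonal to $R^{t-1}(B,\cdot)^+$. Hence
$$\|R^t(B,\cdot)^+\|_2^2\le\|R^{t-1}(B,\cdot)^++r^t(B,\cdot)\|_2^2\le\|R^{t-1}(B,\cdot)^+\|_2^2+m_BL^2,$$
and so $R^T(B,\mathbf a)\le L\sqrt{m_BT}$.

**Total Regret.** Given $x\in\mathcal X$, take a flow $q$ with realization form $x$. Summing (3) over the rounds and using $q(B)\le1$ gives
$$\sum_{t\le T}\langle u^t,x-x^t\rangle=\sum_{B,\mathbf a}q(B,\mathbf a)\,R^T(B,\mathbf a)\le L\sqrt T\sum_{B\text{ nonterminal}}\sqrt{m_B}\le LN\sqrt T,$$
because $\sum_B m_B$ is the number of inactive nodes of $\mathcal D$. ∎
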